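\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[Signs of eigenvalues determine a Siegel eigenform]
{A short proof that the signs of Hecke eigenvalues determine a Siegel eigenform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kumar, Meher and Shankhadhar proved that a Siegel cuspidal eigenform of degree
two and full level which is not a Saito--Kurokawa lift is determined by the
signs of its Hecke eigenvalues. Their proof rests on the joint image of two
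Galois representations. We replace this part of the argument by one polynomial
identity, which we average over the primes by Rankin--Selberg theory. In an
independent last section we also reprove their theorem on simultaneous sign
changes for a set of primes of density $1$, without any large image theorem.
\end{abstract}

\maketitle

\section{Introduction}

A Hecke eigenform can often be recognized from a small part of the information
in its eigenvalues, and it is natural to ask \emph{whether their signs are
enough}. We consider this question for the space $S_k(\Gamma_2)$ of Siegel cusp
forms of weight $k$ on $\Gamma_2={\rm Sp}_4(\Z)$. If $F\in S_k(\Gamma_2)$ is an
eigenform with $T(n)F=\mu_F(n)F$, we put $\lambda_F(n)=n^{3/2-k}\mu_F(n)$. The
eigenvalues of a Saito--Kurokawa lift are all positive \cite{bre}, so we work
in the orthogonal complement $S_k^\perp(\Gamma_2)$ of these lifts.

For elliptic newforms, the question was answered by Kowalski, Lau,
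Soundararajan and Wu \cite{klsw}, and their result was sharpened by Matom\"aki
\cite{mat}. In degree two, Gun, Kohnen and Paul \cite{gkp} used Rankin--Selberg
theory to find eigenvalues of opposite signs, under the unproved hypothesis
that the eigenvalues of one form stay away from zero at a large proportion of
the primes. The unconditional answer is the following main theorem of Kumar,
Meher and Shankhadhar \cite[Theorem 1.3]{kms}. The purpose of this article is
to give a simpler proof of it.

\begin{thm}\label{main}
Let $F\in S_{k_1}^\perp(\Gamma_2)$ and $G\in S_{k_2}^\perp(\Gamma_2)$ be
eigenforms which are not proportional. Then
\[
\liminf_{N\to\infty}\frac{\#\{n\le N:\lambda_F(n)\lambda_G(n)<0\}}{N}>0.
\]
Consequently, if the eigenvalues of two eigenforms in these spaces have the
same signs outside a set of lower density $0$, then $k_1=k_2$ and the forms are
proportional.
\end{thm}

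The difficulty is to find a single $n$ with $\lambda_F(n)\lambda_G(n)<0$. By
Landau's argument, some power of a prime $p$ has this property as soon as $F$
and $G$ have no Satake $p$-parameter in common. In \cite{kms}, such primes are
obtained from a large image theorem for the Galois representation of each form,
the determination of the image of the product representation, and an algebraic
Chebotarev theorem. Kumar and Weiss \cite{kw} have since determined the Zariski
closure of the product image in much greater generality, and have deduced
general results on relations between Satake parameters. Their work gives the
most direct earlier route known to us, and it has the same three stages.

We bypass all three. Our observation is that \emph{a common Satake parameter is
itself useful}. It yields an identity (\lemref{common}) which, when
$\lambda_F(p)\lambda_G(p)\ge0$, bounds $\lambda_F(p^2)\lambda_G(p^2)$ from
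above by a quadratic polynomial in the $p$-th coefficients of the spinor and
standard $L$-functions. By Rankin--Selberg orthogonality, the mean value of
this polynomial over the primes is at most $-1$. So a negative product occurs
whether or not there is a prime without a common parameter.

On the way to \thmref{main}, the following result is proved in
\cite[Theorems 1.1 and 3.1]{kms}. We do not need it for \thmref{main}, but we
include a short proof. It uses the irreducibility of the two Galois
representations and does not determine the image of either one, or of their
product.

\begin{thm}\label{density}
Let $F$ and $G$ be as in \thmref{main}. For all primes $p$ in a set of density
$1$, the eight Satake $p$-parameters of $F$ and $G$ are distinct, and the
sequence $\{\lambda_F(p^r)\lambda_G(p^r)\}_{r\ge0}$ changes sign infinitely
often.
\end{thm}

\begin{rmk}
Like the proof in \cite{kms}, our proof of \thmref{main} quotes the Ramanujan
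bound, multiplicity one, and the sparseness of the primes with
$\lambda_F(p)=0$. (The known proofs of the first and the last involve the
Galois representation of a single form.) Apart from classical Rankin--Selberg
theory, the only further input is the transfer of a single eigenform to $\GL_4$
and $\GL_5$ \cite{pss}. This is a deep theorem, but a cuspidal transfer to
$\GL_4$ is already a standing hypothesis of the large image results in
\cite{wei,kw}, and the transfer to $\GL_5$ is derived from it by Kim's exterior
square lift.
\end{rmk}

\begin{rmk}
\lemref{disjoint} and the last step of \S\ref{p_main} are shortened forms of
arguments in \cite{kms}; we dispense with the contour integral and with
Erd\H{o}s's theorem on $\mathcal B$-free numbers used there. Averaging a
polynomial inequality in Hecke eigenvalues by Rankin--Selberg theory is a
familiar method, see \cite{klsw,mat,gkp}. The spinor and standard mean squares
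of one Siegel eigenform are used together in \cite{adp}. To our knowledge, the
use of a common parameter in \lemref{common} is new.
\end{rmk}

\noindent{\bf Structure of the paper.}
The quoted results needed for \thmref{main} are stated in \S\ref{prereq}. In
\S\ref{technical} we prove two elementary lemmas about a fixed prime.
\thmref{main} is proved in \S\ref{p_main} and \thmref{density} in
\S\ref{p_density}.

\section{Prerequisites}\label{prereq}

From now on, $F$ and $G$ are as in \thmref{main}, and
\[
h(n):=\lambda_F(n)\lambda_G(n).
\]
Facts stated for $F$ hold equally for $G$.

\subsection{Satake $p$-parameters}
The function $\lambda_F$ is real and multiplicative, and hence so is $h$. By
Andrianov \cite[Theorem 1.3.2]{and}, for each prime $p$ we have
\begin{equation}\label{euler}
\sum_{r\ge0}\lambda_F(p^r)X^r
=\frac{1-X^2/p}{\prod_{i=1}^4(1-\beta_{i,p}X)},
\qquad \beta_{1,p}\beta_{4,p}=\beta_{2,p}\beta_{3,p}=1.
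\end{equation}
We call the $\beta_{i,p}$ the Satake $p$-parameters of $F$, and we write
$\delta_{j,p}$ for those of $G$. Weissauer \cite{wei09} proved the Ramanujan
bound $|\beta_{i,p}|=1$. Thus $t_i:=\beta_{i,p}+\beta_{i,p}^{-1}$ lies in
$[-2,2]$. The standard $L$-function of $F$ has the local parameters $1$ and
$\beta_{1,p}^{\pm1}\beta_{2,p}^{\pm1}$, and we denote the sum of these five
numbers by $\sigma_F(p)$. From this and \eqref{euler} we get
\begin{equation}\label{hecke}
\begin{gathered}
\lambda_F(p)=t_1+t_2,\qquad \sigma_F(p)=1+t_1t_2,\\
\lambda_F(p^2)=t_1^2+t_1t_2+t_2^2-2-1/p.
\end{gathered}
\end{equation}

\subsection{Multiplicity one and non-vanishing}\label{mult}
Schmidt \cite{sch} proved that two cuspidal eigenforms on $\Gamma_2$ are
proportional if their normalized eigenvalues at $p$ and $p^2$ agree for all but
finitely many $p$. So the multisets $\{\beta_{i,p}\}$ and $\{\delta_{j,p}\}$
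differ for infinitely many $p$.

By \cite[Theorem 4]{rsw}, the number of primes $p\le N$ with $\lambda_F(p)=0$
is $O(N/(\log N)^{1+\eta})$ for some $\eta>0$. Applying this to both forms and
summing by parts, we obtain
\begin{equation}\label{zeros}
\sum_{p:\ h(p)=0}\frac1p<\infty.
\end{equation}

\subsection{Mean values over the primes}
For a bounded real function $f$ on the primes, put
\[
\M(f):=\lim_{s\to1^+}\Big(\log\frac1{s-1}\Big)^{-1}\sum_p\frac{f(p)}{p^s}
\]
whenever the limit exists. Then $\M$ is linear, $\M(1)=1$, $\M(1/p)=0$, and
$\M(f)\ge0$ if $f\ge0$.

Let $\Pi$ and $\Pi'$ be self-dual unitary cuspidal representations of $\GL_m$
and $\GL_{m'}$ over $\Q$. At $s=1$, the function $L(s,\Pi\times\Pi')$ has a
simple pole if $\Pi\simeq\Pi'$, and otherwise it is finite and non-zero
\cite{js,sha}. Suppose that at every prime both representations are unramified,
with parameters of absolute value $1$, and let $a_\Pi(p)$ and $a_{\Pi'}(p)$ be
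the sums of these parameters. Taking the logarithm of the Euler product shows
that $\M(a_\Pi a_{\Pi'})$ equals $1$ if $\Pi\simeq\Pi'$, and $0$ otherwise.

Pitale, Saha and Schmidt \cite[Theorem A]{pss} proved that there are unitary
cuspidal representations of $\GL_4$ and $\GL_5$ whose parameters at every prime
$p$ are $\{\beta_{i,p}\}$ and $\{1,\beta_{1,p}^{\pm1}\beta_{2,p}^{\pm1}\}$,
respectively. They are self-dual, since these multisets are stable under
inversion. By \S\ref{mult}, the representations of $\GL_4$ attached to $F$ and
$G$ are not isomorphic. Using also the trivial representation of $\GL_1$, we
find
\begin{equation}\label{means}
\begin{gathered}
\M(\lambda_F^2)=\M(\lambda_G^2)=\M(\sigma_F^2)=\M(\sigma_G^2)=1,\\
\M(\lambda_F\lambda_G)=\M(\sigma_F)=\M(\sigma_G)=0,\qquad
\varepsilon:=\M(\sigma_F\sigma_G)\in\{0,1\}.
\end{gathered}
\end{equation}
The value of $\varepsilon$ will not matter.

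\section{Technical Results}\label{technical}

In this section the prime $p$ is fixed.

\subsection{Primes without a common Satake parameter}

\begin{lem}\label{disjoint}
If $F$ and $G$ have no Satake $p$-parameter in common, then the sequence
$\{h(p^r)\}_{r\ge0}$ has infinitely many positive and infinitely many negative
terms.
\end{lem}

\begin{proof}
Expanding \eqref{euler} and its analogue for $G$ in partial fractions, we see
that there are polynomials $P_{ij}$ with
\[
h(p^r)=\sum_{i,j}P_{ij}(r)(\beta_{i,p}\delta_{j,p})^r
\qquad\text{for all }r\ge0.
\]
Hence $R(X)=\sum_{r\ge0}h(p^r)X^r$ converges for $|X|<1$ to a rational function
which vanishes at infinity and whose poles are among the points
$(\beta_{i,p}\delta_{j,p})^{-1}$. As $R(0)=1$, it has at least one pole, and
this pole lies on the unit circle. There is no pole at $X=1$, because each
$\delta_{j,p}^{-1}$ is a parameter of $G$ and so differs from every
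$\beta_{i,p}$.

If the terms $h(p^r)$ were eventually $\ge0$, or eventually $\le0$, we would
have $|R(X)|\le|R(|X|)|+O(1)=O(1)$ for $|X|<1$. This is impossible in the
presence of a pole on the unit circle.
\end{proof}

\subsection{Primes with a common Satake parameter}

\begin{lem}\label{common}
Write $a=\lambda_F(p)$, $b=\lambda_G(p)$, $u=\sigma_F(p)$ and $v=\sigma_G(p)$.
If $F$ and $G$ have a Satake $p$-parameter in common and $ab\ge0$, then
\begin{equation}\label{key}
h(p^2)\le 8ab+(u-v)^2+(u+1)(v+1)-2a^2-2b^2+\frac5p.
\end{equation}
\end{lem}

\begin{proof}
The pairs $\{t_1,t_2\}$ belonging to $F$ and $G$ have a common member, so we
may write them as $\{x,y\}$ and $\{x,z\}$ with $x,y,z\in[-2,2]$. By
\eqref{hecke},
\[
a=x+y,\qquad b=x+z,\qquad u=1+xy,\qquad v=1+xz.
\]
Put $A=x^2+xy+y^2-2$ and $B=x^2+xz+z^2-2$. Since $A,B\ge-2$, we have
$h(p^2)=(A-1/p)(B-1/p)\le AB+5/p$. Now
\begin{equation}\label{identity}
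AB=(x^2+yz)\,ab+(u-v)^2+(u+1)(v+1)-2a^2-2b^2.
\end{equation}
Indeed, with $S=y+z$ and $P=yz$, each side expands to
\[
x^4+Sx^3+(S^2-P-4)x^2+(P-2)Sx+(P+2)^2-2S^2.
\]
As $x^2+yz\le8$ and $ab\ge0$, the lemma follows from \eqref{identity}.
\end{proof}

\section{Proof of \thmref{main}}\label{p_main}

We first show that $h$ takes a negative value. Suppose that $h(n)\ge0$ for all
$n$. By \lemref{disjoint}, the two forms have a common Satake parameter at
every prime. Then \lemref{common} applies at every prime, and the right side of
\eqref{key} is always non-negative. But by \eqref{means} its mean value is
\[
8\cdot0+(2-2\varepsilon)+(\varepsilon+1)-2-2=-1-\varepsilon<0.
\]
This contradiction shows that $h(m)<0$ for some integer $m>1$.

It remains to pass from one integer to a positive proportion. By \eqref{zeros},
we can choose $w\ge m$ so large that the set
\[
\mathcal D=\{p: p>w,\ h(p)=0\}\cup\{p^2:p>w\}
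\]
satisfies $\sum_{d\in\mathcal D}1/d\le1/2$. Let $Q=\prod_{p\le w}p$, and let
$\mathcal A$ be the set of positive integers $n\equiv1\pmod Q$ that are
divisible by no element of $\mathcal D$. The elements of $\mathcal D$ are
coprime to $Q$, and at most $2\pi(N)=o(N)$ of them are $\le N$. Therefore
\[
\#\{n\in\mathcal A:n\le N\}
\ge\frac NQ-1-\sum_{d\in\mathcal D,\ d\le N}\Big(\frac N{dQ}+1\Big)
\ge\frac N{2Q}-o(N).
\]
Every $n\in\mathcal A$ is a product of distinct primes $p>w$ with $h(p)\ne0$.
Thus $h(n)\neq0$ and $\gcd(m,n)=1$, so one of $h(n)$ and $h(mn)=h(m)h(n)$ is
negative. The pairs $\{n,mn\}$ with $n\in\mathcal A$ are pairwise disjoint.
Hence at least $N/(2Q)-o(N)$ integers up to $mN$ have a negative value of $h$,
and the lower density in \thmref{main} is at least $1/(2mQ)$. \qed

\section{Proof of \thmref{density}}\label{p_density}

By \lemref{disjoint}, only the distinctness of the parameters has to be proved.
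Fix a prime $\ell\ge5$ and an isomorphism $\overline\Q_\ell\simeq\C$. We quote
two results.

\begin{enumerate}
\item[(a)] An eigenform $F\in S_k^\perp(\Gamma_2)$ has an \emph{irreducible}
four-dimensional representation of ${\rm Gal}(\overline\Q/\Q)$ over
$\overline\Q_\ell$ which is unramified outside $\ell$ and crystalline at
$\ell$, with Hodge--Tate weights $0$, $k-2$, $k-1$, $2k-3$. For $p\ne\ell$, the
eigenvalues of ${\rm Frob}_p$ are the numbers $p^{k-3/2}\beta_{i,p}$. This is
\cite[Theorem 3.1]{wei}, which collects work of Taylor, Laumon, Weissauer,
Ramakrishnan and others. It applies because $F$ has a cuspidal transfer to
$\GL_4$.
\item[(b)] Suppose that an $\ell$-adic representation of
${\rm Gal}(\overline\Q/\Q)$ is ramified at only finitely many primes, and that
the Zariski closure $\mathcal H$ of its image is connected. Then a non-zero
regular class function on $\mathcal H$ vanishes at ${\rm Frob}_p$ only for a
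set of primes of density $0$ \cite[Theorem 3]{raj}.
\end{enumerate}

Twist the representations in (a) by powers of the cyclotomic character to get
$V_F$ and $V_G$, on which ${\rm Frob}_p$ has the eigenvalues
$p^{1/2}\beta_{i,p}$ and $p^{1/2}\delta_{j,p}$. Let $\mathcal H$ be the Zariski
closure of the Galois image in $\GL(V)$, where $V=V_F\oplus V_G$. It is
reductive because $V$ is semisimple.

A standard argument for level one shows that $\mathcal H$ is connected. A
faithful representation of the finite group $\mathcal H/\mathcal H^\circ$ is a
subquotient of a sum of tensor products of copies of $V$ and its dual, and so
it is crystalline at $\ell$. A crystalline representation with finite image is
unramified (see \cite{fon} for both facts). Thus $\mathcal H/\mathcal H^\circ$
is the Galois group of a number field unramified at every prime, and it is
trivial by Minkowski's theorem.

Let $T$ be a maximal torus of $\mathcal H$. We claim that \emph{the four
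weights of $T$ on $V_F$ are distinct and form a single orbit of the Weyl
group}. The Hodge--Tate grading is defined by a cocharacter of $\mathcal H$
over $\C_\ell$ \cite[\S1]{ser}, which we may conjugate into $T$. Pairing the
four weights with this cocharacter gives integers with the successive
differences $k_1-2$, $1$, $k_1-2$. Here $k_1>3$, since non-zero cusp forms on
$\Gamma_2$ have weight at least $10$. So the weights are distinct, and no three
of them are in arithmetic progression. Hence, if $\alpha$ is a root and both
$\chi$ and $\chi+\alpha$ are weights of $V_F$, these two make up a whole
$\alpha$-string, and the reflection in $\alpha$ interchanges them. It follows
that the sum of the weight spaces in one Weyl orbit is stable under every root
vector, and therefore under the connected group $\mathcal H$. The
irreducibility of $V_F$ proves the claim. The same argument applies to $V_G$.

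Two orbits are either equal or disjoint. If the orbits for $V_F$ and $V_G$ were
equal, each element of $T$, and hence each element of $\mathcal H$, would have
the same characteristic polynomial on $V_F$ as on $V_G$. Then $F$ and $G$ would
have the same Satake parameters at all $p\ne\ell$, contrary to \S\ref{mult}. So
the eight weights of $T$ on $V$ are distinct. The discriminant of the
characteristic polynomial on $V$ is therefore a regular class function on
$\mathcal H$ which is not identically zero on $T$. By (b), it is non-zero at
${\rm Frob}_p$ for a set of primes of density $1$, as required. \qed

\end{document}
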